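\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}

\title[A short proof of regularity for fields with integer fluxes]
{A short proof of partial regularity for minimal $L^p$-vector fields with integer fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petrache proved that an $L^p$-minimizing vector field with integer fluxes in $B^3$, $1<p<3/2$, is locally H\"older continuous off a locally finite set. We give a short proof of this theorem. The $\epsilon$-regularity follows from a comparison of fluxes through the level sets of one function, and the discreteness of the singular set from the energy of thin annuli. No decomposition of currents, graph theory, compactness of minimizers or tangent maps are needed.
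\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The result}
Let $L^p_\Z$ be the class of \emph{vector fields with integer fluxes}, that is, of those $X\in L^p(B^3,\R^3)$ for which
\begin{equation}\label{flux}
\int_{\partial B_r(a)}X\cdot\nu\in\Z\qquad\text{for all }a\in B^3\text{ and a.e. }r<\dist(a,\partial B^3).
\end{equation}
Here $\nu$ is the outer unit normal. A \emph{minimizer} is an element of $L^p_\Z$ with least energy $\int_{B^3}|X|^p$ for its boundary value. The boundary value is a limit of slices on spheres approaching $\partial B^3$ (see \cite{P2} and \cite[Definition 1.4]{P1}), so compactly supported changes do not affect it. Hence every minimizer satisfies
\begin{equation}\label{locmin}
\int_B|X|^p\le\int_B|X'|^p\quad\text{if $B\Subset B^3$ is a ball, $X'\in L^p_\Z$ and $X'=X$ outside $B$.}
\end{equation}
We use minimality only in this form. Our purpose is to give a new proof of the main theorem of \cite{P1}.

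\begin{theorem}[Petrache]\label{main}
If $1<p<3/2$ and $X\in L^p_\Z$ is a minimizer, then there is a locally finite set $\Sigma\subset B^3$ such that $X$ is locally H\"older continuous on $B^3\setminus\Sigma$.
\end{theorem}

Throughout the paper
$$
q:=\frac{p}{p-1}>3,\qquad \alpha:=3-2p\in\,]0,1[ .
$$

\subsection{Weak $U(1)$-bundles and the results we quote}
Kessel and Rivi\`ere \cite{KR} introduced the $2$-forms dual to the fields in $L^p_\Z$ as curvatures of singular $U(1)$-bundles, the integers in \eqref{flux} being first Chern numbers. Minimizers exist by the weak closure theorem of Petrache and Rivi\`ere \cite{PR1} and the trace theory of \cite{P2}. A nonabelian analogue of Theorem \ref{main} in dimension $5$ was obtained in \cite{PR2}.

Apart from textbook facts on Sobolev functions we quote two theorems. The proof in \cite{P1} also quotes the first one, and a version for differential forms of the second.

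\begin{theorem}[\cite{K}, \cite{KR}; quoted as Theorem 1.9 in \cite{P1}]\label{density}
The elements of $L^p_\Z$ that are smooth outside a finite set are dense in $L^p_\Z$ for the $L^p$-norm.
\end{theorem}

\begin{theorem}[\cite{Ur}, \cite{Uh}, \cite{E}]\label{qharm}
Let $q>2$ and let $B\subset\R^3$ be a ball. If $v\in W^{1,q}(B)$ is $q$-harmonic, i.e. a weak solution of $\Div(|\nabla v|^{q-2}\nabla v)=0$, then $\nabla v\in C^{0,\gamma}_{loc}(B)$ for some $\gamma=\gamma(q)>0$.
\end{theorem}

\begin{rmk}
Theorem \ref{density} is a statement about the function space and does not involve minimizers. Like \cite{P1}, we do not reprove it. Caniato \cite{C} and Caniato and Gaia \cite{CG} describe the original result as an announcement, and their detailed proofs use cubes in place of balls in \eqref{flux}. Our argument covers that definition too: use \cite[Theorem 1.1]{C} in place of Theorem \ref{density}, and $\max_j|x_j-b_j|$ in place of $|x-b|$ in the proof of Lemma \ref{integer}.
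\end{rmk}

\subsection{Relation to earlier work and outline of the paper}
The proof in \cite{P1}, the only earlier one known to us, has two parts. For the $\epsilon$-regularity, approximants of $X$ are turned into weighted graphs by Smirnov's decomposition, their charges are removed with the max-flow/min-cut theorem, and a limit is taken using \cite{PR1}. (See \cite{GPS} for a discrete two-dimensional counterpart.) The singular set is then treated as for harmonic maps \cite{SU}, by means of a Luckhaus-type interpolation, strong compactness of minimizers, stationarity, tangent maps and dimension reduction.

Section \ref{sec:ereg} replaces the first part. We compare $X$ with the best divergence-free field $Y=|\nabla v|^{q-2}\nabla v$ having the same normal component on a sphere. The fluxes of $X$ and $Y$ through a level set of $v$ differ by an integer. If the data are small, the flux of $Y$ is less than $1/2$, and adding a nonzero integer can only increase its absolute value. This forces $X=Y$.

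Section \ref{sec:reg} replaces the second part. By monotonicity, a small annulus of relative width $\delta$ has rescaled energy $O(\delta)$. A singular point inside it would require energy of order $\delta^\alpha$, and $\alpha<1$.

Several ideas are borrowed. The threshold $1$ in \eqref{small} comes from \cite[Proposition 2.11]{P1}. The duality between $L^p$-minimal flows and $q$-harmonic functions is classical, see for example \cite{BCS}. Bounding an energy from below one level set at a time is in the spirit of Almgren, Browder and Lieb \cite{ABL}. Monotonicity by radial comparison is as in \cite{SU}. The annulus argument is the one used to show that sets of dimension $s\in\,]0,1[$ have no density, see Marstrand \cite{M} and \cite[Chapter 4]{F}.

\section{The $\epsilon$-regularity theorem}\label{sec:ereg}

This section is devoted to the following statement.

\begin{theorem}[$\epsilon$-regularity]\label{ereg}
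Let $X$ be a minimizer and $a\in B^3$. For almost every $r<\dist(a,\partial B^3)$, if
\begin{equation}\label{small}
\int_{\partial B_r(a)}|X\cdot\nu|<1,
\end{equation}
then $X=|\nabla v|^{q-2}\nabla v$ on $B_r(a)$ for some $q$-harmonic function $v$.
\end{theorem}

Below, $B=B_r(a)\Subset B^3$ is a ball, $\sigma$ is the area measure on $\partial B$, and norms of vector fields are taken over $B$. Since $q>3$, the space $W^{1,q}(B)$ embeds in $C^0(\bar B)$. For $V\in L^p(B,\R^3)$ and a finite signed measure $\mu$ on $\bar B$, we write $\partial V=\mu$ if
\begin{equation}\label{bdry}
\int_BV\cdot\nabla\varphi=\int_{\bar B}\varphi\,d\mu\qquad\text{for all }\varphi\in W^{1,q}(B).
\end{equation}
By density it suffices to check this for $\varphi\in C^\infty(\bar B)$.

\subsection{Fluxes through level sets}
Fix $v\in W^{1,q}(B)$. Given $V\in L^p(B,\R^3)$, consider the image under $v$ of the finite signed measure $V\cdot\nabla v\,dx$. It is absolutely continuous, because $\nabla v=0$ a.e. on the preimage of a null set \cite[Theorem 6.19]{LL}. Its density $m_V\in L^1(\R)$ is characterized by
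$$
\int_\R f(t)\,m_V(t)\,dt=\int_Bf(v)\,V\cdot\nabla v\qquad\text{for all }f\in C_c(\R).
$$
One should think of $m_V(t)$ as the flux of $V$ through $\{v=t\}$. The map $V\mapsto m_V$ is linear, and
\begin{equation}\label{mass}
\int_\R m_V=\int_BV\cdot\nabla v,\qquad \int_\R|m_V|\le\int_B|V\cdot\nabla v|\le\|V\|_p\|\nabla v\|_q .
\end{equation}
If $\partial V=\mu$, we can take $\varphi=F(v)$ in \eqref{bdry}, with $F(s)=\int_{-\infty}^sf$. Fubini's theorem then gives
\begin{equation}\label{level}
m_V(t)=\mu(\{v>t\})\qquad\text{for a.e. }t .
\end{equation}

\begin{definition}
We denote by $\mathcal Z(B)$ the closure in $L^p(B,\R^3)$ of the additive group of those $W$ for which $\partial W$ is a finite integer combination of Dirac masses.
\end{definition}

\begin{lemma}\label{integer}
Let $W\in\mathcal Z(B)$.
\begin{enumerate}
\item[(i)] For every $v\in W^{1,q}(B)$ we have $m_W(t)\in\Z$ for a.e. $t$.
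\item[(ii)] If $X$ is a minimizer, then $\|X\|_p\le\|X-W\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\partial W$ is a finite integer combination of Dirac masses, (i) follows from \eqref{level}. It passes to the closure, since $W\mapsto m_W$ is continuous from $L^p$ to $L^1$ by \eqref{mass}.

For (ii), extend $W$ by zero and apply (i) to $v(x)=|x-b|$, where $b\in B^3$ is arbitrary. In polar coordinates we see that $m_W(t)=\int_{\partial B_t(b)}W\cdot\nu$ for a.e. $t>0$. Thus $W\in L^p_\Z$, and $X'=X-W$ is admissible in \eqref{locmin}.
\end{proof}

\subsection{The radial competitor}
For $g\in L^p(\partial B)$ define
$$
H_g(a+\rho\theta):=\frac{r^2}{\rho^2}\,g(a+r\theta)\,\theta,\qquad 0<\rho<r,\quad\theta\in S^2 .
$$
Integration along rays gives
\begin{equation}\label{radial}
\int_B|H_g|^p=\frac r\alpha\int_{\partial B}|g|^p,\qquad
\partial H_g=g\,\sigma-\Big(\int_{\partial B}g\Big)\delta_a .
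\end{equation}

\begin{lemma}\label{glue}
Let $X\in L^p_\Z$ and $a\in B^3$. For almost every $r<\dist(a,\partial B^3)$, the function $g:=X\cdot\nu$ on the boundary of $B=B_r(a)$ satisfies
$$
g\in L^p(\partial B),\qquad\int_{\partial B}g\in\Z,\qquad X-H_g\in\mathcal Z(B).
$$
\end{lemma}

\begin{proof}
By Theorem \ref{density} there are $X_k\in L^p_\Z$, each smooth outside a finite set, with $\sum_k\int_{B^3}|X_k-X|^p<\infty$. For almost every $r$ the sphere $\partial B$ misses all these finite sets and, by Fubini's theorem, $g_k:=X_k\cdot\nu\to g$ in $L^p(\partial B)$. Fix such an $r$.

Fix $k$, and let $a_i$ be the singular points of $X_k$ in $B$. Around any other point, the flux of $X_k$ through small spheres is a small integer, hence zero. So $\Div X_k=0$ away from the $a_i$, and the flux through small spheres about $a_i$ is a constant $n_i\in\Z$. The divergence theorem on $B\setminus\bigcup_iB_\rho(a_i)$ yields
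$$
\partial X_k=g_k\,\sigma-\sum_in_i\delta_{a_i}.
$$
Indeed, for smooth $\varphi$ the error is at most $C\rho\sum_i\int_{\partial B_\rho(a_i)}|X_k|$, which tends to $0$ along a sequence $\rho\to0$ because $X_k\in L^1$.

Testing with $\varphi=1$ gives $\int_{\partial B}g_k=\sum_in_i\in\Z$. By \eqref{radial},
$$
\partial(X_k-H_{g_k})=\sum_in_i(\delta_a-\delta_{a_i}),
$$
so $X_k-H_{g_k}\in\mathcal Z(B)$. Now let $k\to\infty$, noting that $H_{g_k}\to H_g$ in $L^p(B)$ by \eqref{radial}.
\end{proof}

\subsection{Proof of the $\epsilon$-regularity}

\begin{proof}[Proof of Theorem \ref{ereg}]
Let $r$ be a radius as in Lemma \ref{glue} for which \eqref{small} holds. The integer $\int_{\partial B}g$ then vanishes.

\smallskip
\noindent\textbf{Step 1: a competitor without charges.}
The functional
$$
w\mapsto\frac1q\int_B|\nabla w|^q-\int_{\partial B}g\,w
$$
is convex and continuous on $W^{1,q}(B)$. It is unchanged when a constant is added to $w$, and it is coercive on functions of zero mean by the Poincar\'e inequality. Let $v$ be a minimum point and put $Y:=|\nabla v|^{q-2}\nabla v\in L^p(B,\R^3)$. The Euler--Lagrange equation says that $\partial Y=g\,\sigma$. In particular $v$ is $q$-harmonic.

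By \eqref{radial} we have $\partial(H_g-Y)=0$, so $X-Y=(X-H_g)+(H_g-Y)\in\mathcal Z(B)$. Lemma \ref{integer}, applied with this $v$, gives
\begin{equation}\label{two}
m_X-m_Y\in\Z\quad\text{a.e.},\qquad\|X\|_p\le\|Y\|_p .
\end{equation}

\noindent\textbf{Step 2: the fluxes agree.}
The positive and negative parts of $g$ have the same integral. Hence \eqref{level} and \eqref{small} give, for a.e. $t$,
$$
|m_Y(t)|=\Big|\int_{\partial B\cap\{v>t\}}g\,\Big|\le\frac12\int_{\partial B}|g|<\frac12 .
$$
Together with \eqref{two}, this shows that for a.e. $t$
$$
\text{either}\quad m_X(t)=m_Y(t)\qquad\text{or}\qquad|m_X(t)|>\tfrac12>|m_Y(t)| .
$$
On the other hand $|Y|^p=|\nabla v|^q=Y\cdot\nabla v$, so \eqref{mass} and \eqref{two} give
$$
\int_\R|m_X|\le\|X\|_p\|\nabla v\|_q\le\|Y\|_p\|\nabla v\|_q=\int_BY\cdot\nabla v\le\int_\R|m_Y| .
$$
The second alternative can therefore occur only on a null set, and $m_X=m_Y$ a.e.

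\smallskip
\noindent\textbf{Step 3: the fields agree.}
By Step 2 and \eqref{mass} we have $\int_B(X-Y)\cdot\nabla v=0$. Using \eqref{two} again,
$$
\int_B\Big(|X|^p-|Y|^p-p\,\nabla v\cdot(X-Y)\Big)\le0 .
$$
The gradient of the strictly convex function $\xi\mapsto|\xi|^p$ at $\xi=Y$ is $p\nabla v$. So the integrand is nonnegative, and it is positive wherever $X\ne Y$. Hence $X=Y$ a.e. in $B$.
\end{proof}

\subsection{H\"older continuity at points of small energy}
We write
$$
E(a,r):=\int_{B_r(a)}|X|^p,\qquad\epsilon_p:=\frac{(4\pi)^{1-p}}{\alpha}.
$$

\begin{corollary}\label{holder}
If $X$ is a minimizer and $E(a,s)<\epsilon_ps^\alpha$ for some $0<s<\dist(a,\partial B^3)$, then $X$ is of class $C^{0,\gamma}$ in a neighborhood of $a$, with $\gamma$ depending only on $p$.
\end{corollary}

\begin{proof}
If \eqref{small} failed for a.e. $r<s$, H\"older's inequality would give $\int_{\partial B_r(a)}|X|^p\ge(4\pi r^2)^{1-p}$ for these $r$, and by integration $E(a,s)\ge\epsilon_ps^\alpha$. So \eqref{small} holds for a set of radii of positive measure, and Theorem \ref{ereg} applies to one of them. We conclude by Theorem \ref{qharm}, since $\xi\mapsto|\xi|^{q-2}\xi$ is locally Lipschitz.
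\end{proof}

\section{The regularity result}\label{sec:reg}

\subsection{Monotonicity}

\begin{proposition}\label{mono}
If $X$ is a minimizer and $a\in B^3$, then $r^{-\alpha}E(a,r)$ is nondecreasing for $0<r<\dist(a,\partial B^3)$. In particular it has a finite limit $\Theta(a)$ as $r\to0$.
\end{proposition}

\begin{proof}
The function $E(r)=E(a,r)$ is absolutely continuous, with $E'(r)=\int_{\partial B_r(a)}|X|^p$ a.e. For a.e. $r$, Lemma \ref{glue} allows us to take $W=X-H_g$ in Lemma \ref{integer}(ii). By \eqref{radial},
$$
E(r)\le\int_{B_r(a)}|H_g|^p=\frac r\alpha\int_{\partial B_r(a)}|X\cdot\nu|^p\le\frac r\alpha E'(r).
$$
This says that $(r^{-\alpha}E)'\ge0$ almost everywhere.
\end{proof}

\subsection{The singular points do not accumulate}

\begin{proof}[Proof of Theorem \ref{main}]
Let
$$
\Sigma:=\{y\in B^3:\ E(y,s)\ge\epsilon_ps^\alpha\ \text{ for all }0<s<\dist(y,\partial B^3)\}.
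$$
By Corollary \ref{holder}, $X$ is H\"older continuous near every point of $B^3\setminus\Sigma$. It remains to show that $\Sigma$ has no accumulation point in $B^3$.

Suppose that $y_k\in\Sigma$ converge to $a\in B^3$, with $r_k:=|y_k-a|>0$. Fix $\delta\in\,]0,1[$. The ball $B_{\delta r_k}(y_k)$ lies in the annulus $B_{(1+\delta)r_k}(a)\setminus B_{(1-\delta)r_k}(a)$, so for large $k$
$$
\epsilon_p(\delta r_k)^\alpha\le E(y_k,\delta r_k)\le E\big(a,(1+\delta)r_k\big)-E\big(a,(1-\delta)r_k\big).
$$
Divide by $r_k^\alpha$ and let $k\to\infty$. Proposition \ref{mono} gives
$$
\epsilon_p\,\delta^\alpha\le\Theta(a)\big[(1+\delta)^\alpha-(1-\delta)^\alpha\big].
$$
The right-hand side is $O(\delta)$ as $\delta\to0$. Since $\alpha<1$, this is a contradiction for small $\delta$.
\end{proof}

\end{document}
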